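# Entangling Distant Atoms Through a Beam Splitter at Nearly the Optimal Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives a scheme for entangling distant atoms when only a beam splitter and two photon counters stand between them. If each half of the link transmits a fraction $\lambda$ of the light, a method of coherent sorting yields $0.158\lambda$ perfect Bell pairs per trial, each of which supports unconditional teleportation. We prove that at high loss no protocol can exceed $0.177\lambda$ with single-photon emitters, or $0.32\lambda$ with arbitrary light. The best previous upper bounds were $0.53\lambda$ and $1.44\lambda$.

---

Two nodes of a quantum network can exchange a qubit with certainty once they share a Bell pair [1]. The speed of the network therefore depends on how many trials a pair costs. Lloyd, Shahriar and Hemmer [2] proposed placing a source of photon pairs midway between two atoms and heralding the capture of both photons. If $\lambda$ is the probability that a photon survives half of the link, this gives $\lambda^2$ pairs per trial. Here we raise the yield to $0.158\lambda$ with a passive midpoint station. At high loss, this is more than 89% of what any protocol can extract from the same emitters and station.

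Better timing speeds up a midpoint source [3], but when loss acts as erasure no source escapes the $\lambda^2$ law [4]. Detecting a single photon at the midpoint gives a rate linear in $\lambda$ [5], at the price of errors that must be distilled away. At high loss, distilling two pairs at a time [6] gives $0.074\lambda$, and hashing gives $0.112\lambda$ [7]. The formula for the bisection protocol [8], optimized over the fidelity, gives $0.119\lambda$. We return below to the combination of bisection with hashing.

The known upper bounds treat the station as a full repeater. They are $1.44\lambda$ for arbitrary light [9] and $0.531\lambda$ for at most one photon per mode [10]. That approach cannot go below $0.528\lambda$, which a single arm achieves [11]. Erkılıç et al. [12] gave evidence that a station measuring one trial at a time falls short of the repeater bound.

We establish three results. In one trial Alice and Bob each send one optical mode, and the station broadcasts its counts. Emitter and detector efficiencies are included in $\lambda$, and local operations are taken to be perfect. Rates are in ebits per trial, and $\log$ means $\log_2$. First, our scheme produces exact Bell pairs at the asymptotic rate

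$$R=Y\,\frac{\lambda(1-\lambda)}{(4-3\lambda)^2},\qquad Y=2.5358\ldots, \tag{1}$$

which exceeds $0.158\lambda$ whenever $\lambda\le 8/9$. Second, if each mode carries at most one photon, every protocol obeys

$$R\le \frac{0.177\,\lambda}{1-2\lambda}\qquad(\lambda<1/2), \tag{2}$$

whatever the splitting ratio. Third, suppose that a trial uses $M$ modes in all, counting any empty ports, and that the station is a passive interferometer followed by $M$ photon counters. Then for arbitrary light and all sufficiently small $\lambda$,

$$R\le 0.16\,M\lambda . \tag{3}$$

The beam splitter has $M=2$. Both upper bounds allow unlimited quantum memory at the nodes, two-way classical communication and adaptive inputs, and require only that the final error tend to zero.

In outline, the scheme runs as follows. Alice and Bob each drive an atom so that, with amplitude $\sqrt p$, it passes from level 0 to level 1 and emits a photon. If the station counts exactly one photon, they keep the two atoms, which we call a *site*. Call an atom left in level 0 a *token*. At a good site only one atom has emitted, and the single token is shared coherently between Alice and Bob. At a bad site both have emitted, one photon was lost, and there is no token.

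Suppose that each party counts tokens in a block of $n$ sites. If the counts add up to $n$, the block contains no bad site and is maximally entangled [8]. Blocks chosen blindly waste entanglement, because the counts are often lopsided. Instead, one party can choose blocks that hold a prescribed number of her tokens, without learning where the tokens sit. We call this *sorting*. Choosing blocks from one's own data is the idea behind active odd-parity pairing in key distribution [13], where it acts on measured bits. Blocks of fixed weight appear as transmitted codes in ref. 11.

We now work out the details. For a balanced beam splitter, the measurement operator for a single count at detector $\pm$, referred to the emitted photon numbers, is

$$\lambda|\psi_\pm\rangle\langle\psi_\pm|+\lambda(1-\lambda)|11\rangle\langle11|,\qquad |\psi_\pm\rangle=(|01\rangle\pm|10\rangle)/\sqrt2 .$$

A trial therefore yields a site with probability $2\lambda p(1-\lambda p)$. After Alice corrects the sign, its state is

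$$F|\psi_+\rangle\langle\psi_+|+(1-F)|11\rangle\langle 11|,\qquad F=\frac{1-p}{1-\lambda p}.$$

Choose $p=1/(4-3\lambda)$. Then $F=3/4$, and the heralding probability is $8\lambda(1-\lambda)/(4-3\lambda)^2$.

Label each party's basis states by the set of sites at which that party holds a token. Take $n$ sites, and let Alice and Bob count $a$ and $b$ tokens. The weight of a set $G$ of good sites depends only on its size, so the counts leave the state

$$\rho(n;a,b)\propto\sum_{|G|=a+b}|G,a\rangle\langle G,a|,\qquad |G,a\rangle=\sum_{A\subseteq G,\;|A|=a}|A\rangle\,|G\setminus A\rangle .$$

This family is symmetric under exchange of the two parties. When $a+b=n$, the state is maximally entangled and holds $\log\binom na$ ebits.

To sort, Alice fixes block sizes $n_i$ and quotas $a_i$ that sum to $n$ and $a$. For each ordered partition $\pi=(S_1,S_2,\ldots)$ of the sites with $|S_i|=n_i$, let $\Pi_\pi$ project onto her states with $a_i$ tokens in every $S_i$. Each of her basis states is compatible with the same number of partitions,

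$$\kappa=\frac{a!\,(n-a)!}{\prod_i a_i!\,(n_i-a_i)!}.$$

Hence the operators $\Pi_\pi/\sqrt\kappa$ form a complete measurement. She performs it and announces $\pi$, and Bob counts his tokens $b_i$ in each $S_i$.

The two projections annihilate $|G,a\rangle$ unless $|G\cap S_i|=a_i+b_i$ for all $i$. In that case they give $\bigotimes_i|G\cap S_i,a_i\rangle$. The sum over $G$ then factorizes, so the result is

$$\bigotimes_i\rho(n_i;a_i,b_i)\quad\text{with probability}\quad \prod_i\binom{n_i-a_i}{b_i}\Big/\binom{n-a}{b}. \tag{4}$$

The probability follows because both measurements are diagonal in the token basis. In that basis, Bob's tokens are placed uniformly among the $n-a$ sites where Alice has none.

The simplest use of (4) is *pairing*. If $2a\le n$, Alice sorts into $a$ blocks of two sites with one token each, and a remainder. Each of these blocks contains a token of Bob's with probability $b/(n-a)$, and is then a Bell pair. The mean yield is $ab/(n-a)$. Blocks of four sites therefore give the following, with $a$ and $b$ in either order: $\log 6$ ebits for counts $(2,2)$, two ebits for $(3,1)$, one ebit for $(2,1)$, and $1/3$ ebit for $(1,1)$.

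The full protocol acts on a batch of $N$ sites. Alice counts her $a$ tokens and sorts them into

$$K=\min\{\lfloor a/3\rfloor,\lfloor (N-a)/5\rfloor\}$$

blocks of eight sites with three tokens each, plus a remainder. Bob counts his tokens in every block and in the remainder, which is then discarded. In the token basis the sites are independent: each holds Alice's token, Bob's token or none with probabilities $3/8$, $3/8$ and $1/4$. Each block is thus in a state $\rho(8;3,b)$, where $b$ is binomial with five tries and success probability $3/5$.

If $b=5$ the block is already perfect, and if $b=1$ Alice applies pairing. If $b$ is 2, 3 or 4, Bob sorts the block into two blocks of four, which are treated as above. Equation (4) gives the following table.

| $b$ | Probability × 3125 | Bob's quotas | Alice's counts (probability) | Mean ebits |
|---|---|---|---|---|
| 5 | 243 | – | – | $\log 56$ |
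| 4 | 810 | 2, 2 | 2,1 or 1,2 (1) | $1+\log6$ |
| 3 | 1080 | 2, 1 | 2,1 (3/10); 1,2 (6/10); 0,3 (1/10) | $\frac32+\frac3{10}\log6$ |
| 2 | 720 | 1, 1 | 2,1 or 1,2 (9/10); 3,0 or 0,3 (1/10) | $7/5$ |
| 1 | 240 | – | – | $3/5$ |
| 0 | 32 | – | – | 0 |

The mean yield per block is

$$Y=\frac{243\log56+1134\log 6+3582}{3125}=2.5358\ldots$$

Since $K\ge N/8-1-|a-3N/8|/3$ and $a$ has variance $15N/64$, the mean of $K$ is at least $N/8-1-\sqrt N/6$. The perfect blocks together form a maximally entangled state of known Schmidt rank $d$. Local operations and classical communication convert it with certainty into $\lfloor\log d\rfloor$ Bell pairs [14], losing less than one ebit per batch. For large $N$ the yield per site is therefore $Y/8$, and multiplying by the heralding probability proves (1). The stated inequality follows from $16(1-\lambda)\ge(4-3\lambda)^2$ for $\lambda\le8/9$.

Bisection is the special case of sorting in which the quotas are drawn at random from the hypergeometric distribution. The freedom to choose them can thus only help, at any fidelity. Ref. 8 also combines bisection with hashing through a numerical recursion, which we have not re-optimized over $F$. At the fidelity tabulated there, $F=2/3$, it gives about 0.175 ebit per site. At that fidelity Alice can form $N/9$ of our blocks and $b$ has success probability $1/2$, so the table gives 0.220.

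Next we ask how much better any protocol could do. The idea is to compare the real station with a fictitious one that behaves almost identically but cannot create entanglement. This follows the relative-entropy method of ref. 15. The new ingredients are the two fictitious stations constructed below.

Suppose that the fibers and station act on the light of one trial as a measurement with elements $\sum_xP(m|x)|x\rangle\langle x|$, where $\{|x\rangle\}$ is an orthonormal basis and $m$ is the outcome. Let $Q(m|x)$ be other conditional probabilities for which every operator $\sum_xQ(m|x)|x\rangle\langle x|$ is separable between Alice and Bob. Write $D$ for relative entropy in nats. Then

$$R\le\frac{\delta}{\ln2},\qquad \delta=\sup_x D\big(P(\cdot|x)\,\|\,Q(\cdot|x)\big). \tag{5}$$

To prove (5), run the same protocol with both stations, and call the resulting states $\rho$ and $\sigma$. They start out equal and separable, and $\sigma$ remains separable throughout. Local operations and classical communication do not increase $D(\rho\|\sigma)$.

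Just before a trial, let $\rho_x=\langle x|\rho|x\rangle$ and $\sigma_x=\langle x|\sigma|x\rangle$, which are operators on the memories. Just after it, the real state is $\sum_{m,x}P(m|x)\,|m\rangle\langle m|\otimes\rho_x$, and the fictitious state has the same form with $Q$ and $\sigma_x$. Attaching $x$ as a classical label can only increase their relative entropy, which is therefore at most

$$\sum_x D(\rho_x\|\sigma_x)+\sum_x(\mathrm{Tr}\rho_x)\,D\big(P(\cdot|x)\|Q(\cdot|x)\big)\le D(\rho\|\sigma)+\delta .$$

After $T$ trials, $D(\rho\|\sigma)\le T\delta$. Suppose that the final $\rho$ has fidelity $1-\epsilon$ with $J$ Bell pairs. The separable state $\sigma$ has fidelity at most $2^{-J}$ with them. Measuring the projector onto those pairs gives $T\delta\ge[(1-\epsilon)J-1]\ln2$, and (5) follows.

In applying (5) we write a classical relative entropy as $\sum_m\ell(P_m,Q_m)$, where

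$$\ell(u,v)=u\ln\frac uv-u+v\le\frac{(u-v)^2}{2\min(u,v)}. \tag{6}$$

The inequality is Taylor's theorem in $u$, and $\ell(0,v)=v$.

Consider single-photon emitters first. Use the basis $|00\rangle,|\psi_+\rangle,|\psi_-\rangle,|11\rangle$, where $|\psi_\pm\rangle$ now denotes the one-photon state that the beam splitter sends to detector $\pm$. Put $w=49/400$. The fictitious station leaves the two-photon outcomes unchanged and replaces the operator for a single count at detector $\pm$ by

$$\frac{w\lambda}{2(1-\lambda)}|00\rangle\langle00|+\frac{7\lambda}{12}|\psi_\pm\rangle\langle\psi_\pm|+\frac{25}{18}\lambda(1-\lambda)|11\rangle\langle11| .$$

The first and last coefficients have product $(7\lambda/24)^2$, and the off-diagonal element has modulus at most $7\lambda/24$. The partial transpose is therefore positive, which for two qubits implies separability [16]. The no-count operator takes up the remaining probability. It is positive for $\lambda<1/2$. Like the two-photon operators, it is diagonal in the photon numbers and hence separable.

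We have $\ell(1,7/12)=0.1223\ldots$ and $\ell(2,25/9)=0.1207\ldots$, both below $w$. By (6), the relative entropies for the three kinds of input satisfy

$$D_{00}=-\ln\Big(1-\frac{w\lambda}{1-\lambda}\Big)\le\frac{w\lambda}{1-(1+w)\lambda},$$

$$D_{\psi}=\lambda\,\ell\big(1,\tfrac7{12}\big)+\ell\big(1-\lambda,\,1-\tfrac{7}{12}\lambda\big)\le w\lambda+\frac{25\lambda^2}{288(1-\lambda)},$$

$$\frac{D_{11}}{1-\lambda}=\lambda\,\ell\big(2,\tfrac{25}9\big)+\ell\big(1-\lambda,\,1-\tfrac{16}9\lambda\big)\le w\lambda+\frac{49\lambda^2}{162(1-2\lambda)} .$$

Each $D$ is at most $w\lambda/(1-2\lambda)$. For $D_\psi$ this uses $25/288<2w$. For $D_{11}$ it uses $49/162<3w$ and $3(1-\lambda)\le3-2\lambda$. Since $w/\ln2=0.1767\ldots$, this proves (2).

Now allow arbitrary light. Uniform loss commutes with a passive interferometer. In the Fock basis of the output modes, each counter thus turns $k$ photons into a binomial count with parameters $k$ and $\lambda$.

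The fictitious station heterodynes the light as it leaves the nodes and computes the classical intensity $y$ that each output would receive. It then reports a Poisson count of mean $\lambda f(y)$, where

$$f(y)=25.5\ \text{ for } 5\le y\le6,\qquad f(y)=y\ \text{ for } y>9,\qquad f(y)=0\ \text{ otherwise}.$$

Its measurement operators are mixtures of product coherent states, so they are separable. (Phase-space simulation of imperfect counters is used for another purpose in ref. 17.) They are also diagonal in the output Fock basis. With $\gamma_k(y)=e^{-y}y^k/k!$, each counter independently has

$$Q(m|k)=\int_0^\infty\gamma_k(y)\,\gamma_m(\lambda f(y))\,dy .$$

Let $D_k$ be the relative entropy of the binomial count with respect to $Q(\cdot|k)$. Then $\delta\le M\sup_kD_k$, so (3) follows if $\sup_k D_k<0.1105\lambda$ for small $\lambda$.

For fixed $k$, only the outcomes $m=0$ and $m=1$ contribute at first order in $\lambda$. Hence $D_k/\lambda\to\ell(k,q_k)$, where

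$$q_k=\int_0^\infty f\gamma_k\,dy=25.5\,[\Gamma_k(5)-\Gamma_k(6)]+(k+1)\Gamma_{k+1}(9),\qquad \Gamma_k=\sum_{i\le k}\gamma_i .$$

The values $q_0=0.10984$ and $q_1=0.60091$ give $\ell=0.1098$ and $\ell=0.1102$. For $k=2,\ldots,11$ the values of $q_k$ are

$$1.66,\ 3.12,\ 4.54,\ 5.58,\ 6.24,\ 6.77,\ 7.45,\ 8.39,\ 9.57,\ 10.88,$$

and (6) gives $\ell<0.04$. For $k\ge12$, write

$$q_k=k+1+\int_0^9f\gamma_k\,dy-\int_0^9y\gamma_k\,dy .$$

Both integrals decrease with $k$, and at $k=12$ they are below 0.18 and 0.97 respectively. Thus $k<q_k<k+1.18$, and $\ell<0.06$.

It remains to control large $k$ uniformly in $\lambda$. Had we chosen $f(y)=y$ everywhere, the count would have the distribution

$$Q_0(m|k)=\binom{k+m}{m}\frac{\lambda^m}{(1+\lambda)^{k+m+1}} .$$

The relative entropy of the binomial with respect to $Q_0$ is

$$\Delta_k=k(1-\lambda)\ln(1-\lambda)+(k+k\lambda+1)\ln(1+\lambda)-\mathbb E\,\phi(m),\qquad \phi(m)=\sum_{i=1}^m\ln\frac{k+i}{k+1-i}.$$

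The derivative of $\mathbb E\,\phi$ with respect to $\lambda$ is $k$ times the mean of $\ln[(k+m+1)/(k-m)]$ over a binomial with $k-1$ tries. This logarithm is convex in $m$, so Jensen's inequality gives

$$\frac{d\Delta_k}{d\lambda}\le\frac1{1+\lambda}-k\ln\Big(1+\frac{1-\lambda}{k(1+\lambda)}\Big)+k\ln\Big(1+\frac{\lambda}{k(1-\lambda)}\Big)\le\frac1{2k}+\frac{2\lambda}{1-\lambda^2}.$$

The last step uses $z-z^2/2\le\ln(1+z)\le z$. Integrating, $\Delta_k\le\lambda/(2k)-\ln(1-\lambda^2)$.

Under $Q_0$, the intensity $y$ conditioned on $m$ has a gamma distribution with shape $k+m+1$ and rate $1+\lambda$. For $\lambda\le1/9$, it falls below 9 with probability at most $\epsilon_k=\int_0^{10}\gamma_k\,dy$. Because $f(y)=y$ above 9, we have $Q\ge(1-\epsilon_k)Q_0$ for $m\ge1$. For $m=0$, Jensen's inequality gives $Q\ge e^{-25.5\lambda\epsilon_k}Q_0$. The real count is nonzero with probability at most $k\lambda$, so

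$$D_k\le\lambda\Big[\frac1{2k}+25.5\,\epsilon_k-k\ln(1-\epsilon_k)\Big]-\ln(1-\lambda^2).$$

As $\epsilon_k$ decays faster than any power of $k$, the bracket is below 0.1 beyond some fixed $k_0$. The finitely many smaller $k$ were treated above. This completes the proof of (3).

Bounds (2) and (3) also limit secret key against an eavesdropper who collects the lost light. An approximate private state with $J$ key bits passes a privacy test with probability at least $1-\epsilon$, while a separable state passes with probability at most $2^{-J}$ [18]. That test can replace the Bell-pair projector in the proof of (5). Twin-field key distribution [19] with such a station therefore cannot exceed about 22% of the repeater bound at high loss. Dark counts only post-process the outcome, so they cannot help. Stations with further quantum resources, such as nondestructive detection and switching [20], are not covered.

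In a rubidium implementation, levels 0 and 1 would be hyperfine ground states, and the photon would come from a cavity-assisted Raman pulse. The optical phase between the arms need only stay constant over a batch. It multiplies each term by a factor that depends on Alice's token number, and becomes a global phase once she has counted.

Sorting needs only a simple circuit. Alice visits the sites in turn and assigns each to a block. Let $r_i$ be the number of unfilled places in block $i$ of the same kind, token or no token, as the current site. She rotates an ancilla to a state proportional to $\sum_i\sqrt{r_i}\,|i\rangle$ and measures it. The $r_i$ are functions of her atoms and of the earlier outcomes, so the rotation is a controlled unitary. The amplitudes multiply to $1/\sqrt\kappa$ for every compatible partition, as required.

At the 15 dB per arm considered in ref. 2, equation (1) gives $5.1\times10^{-3}$ Bell pairs per trial, against $10^{-3}$ for the midpoint source. The ceiling (2) is $6.0\times10^{-3}$. At 30 dB per arm, the advantage over the midpoint source is a factor of about 160. Because every pair is exact and heralded, Alice can teleport an atomic state with certainty by a complete local Bell measurement, as in ref. 2.

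The price is that each node needs many atoms and local quantum logic, and we have not analyzed gate errors. Multiplexed memories have recently been used to combine single-photon heralds two at a time over 20 km [21]. The exact optimum for single-photon emitters, between $0.158\lambda$ and $0.177\lambda$, remains open.

Finally, sorting already pays with only four stored sites. If both parties count tokens on four sites and then apply pairing, the mean yield is

$$F^4\big(1+\tfrac38\log6\big)+3F^3(1-F)+F^2(1-F)^2 .$$

At high loss the heralding probability is $2(1-F)\lambda$. With $F=0.7$, the rate is $0.123\lambda$, which exceeds that of hashing or bisection alone on arbitrarily many sites.
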